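\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Sv}{{\mathbf{S}}}
\newcommand{\nv}{{\mathbf{n}}}
\newcommand{\fp}{\mathrm{f.p.}\!\!\int_0^\infty}

\begin{document}

\title{Continuum of a Haldane Chain in a Staggered Field beyond the Saddle Point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The continuum seen at the antiferromagnetic point of CsNiCl$_3$ has been
attributed to a staggered field, on the basis of the large-$N$ saddle point of
the O($N$) nonlinear $\sigma$ model. We treat the problem directly at $N=3$.
A weak field produces a transverse continuum, which is absent at the saddle
point, and the two-magnon intensity is more than 2.5 times the large-$N$ value
at the same field. We also obtain the gap shifts, the net weight transferred to
the continuum, a lower bound valid at any field, and the high-frequency tail of
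coupled chains without a mean-field assumption. At the self-consistent field
for CsNiCl$_3$ the transferred weight is 2--3\%, instead of the earlier 8.5\%.
\end{abstract}

\maketitle

Haldane's mapping \cite{Hal} describes an integer-spin antiferromagnetic chain
by the O(3) nonlinear $\sigma$ model (NL$\sigma$M), whose only particles are a
triplet of gapped magnons. At the antiferromagnetic point they carry almost all
the neutron intensity, leaving about 2\% to three-magnon states
\cite{HA,Essler}.

In CsNiCl$_3$ at 6\,K, however, the measured continuum amounts to 9(2)\% of the
intensity and extends to 12\,meV \cite{Kenz}. This compound is a triangular
array of $S=1$ chains, with exchange $J=2.28$\,meV along them and
$J'\approx0.02J$ between them. Including $J'$ in the random phase approximation
does not remove the discrepancy \cite{Essler}.

Ercolessi, Morandi and Roncaglia \cite{EMR} replaced $J'$ by a staggered field,
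\be
\mathcal H=\sum_i\left[J\,\Sv_i\cdot\Sv_{i+1}-(-1)^iH_sS^z_i\right],
\label{ham}
\ee
tied to the staggered moment by $H_s=3J'm_s$. Using the saddle-point solution
of Ref.~\cite{EMPR}, they found a purely longitudinal continuum of weight 8.5\%.
That solution is controlled only when the number $N$ of field components is
large. For $N=3$, Maslov and Zheludev \cite{MZ} obtained the magnetization
curve and the gaps, the latter in the single mode approximation (SMA), which
omits the continuum. The DMRG study of Ref.~\cite{Lou} gave gaps and static
correlations. We know of no previous analytic calculation of the field-induced
continuum at $N=3$.

We write $(-1)^iS^a_i\approx\sqrt Z\,\phi^a(x)$, where the propagator of $\phi$
has unit residue at zero field. Let $\Delta$ be the zero-field gap and $v$ the
velocity. The field adds $-j\int d^2x\,\phi^z$ to the action, with
\be
j=\sqrt Z\,vH_s/\Delta^2 ,
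\ee
in the units $\Delta=v=1$ that we use unless stated otherwise. The connected
propagators are $G_a(p)=\int ds\,\rho_a(s)/(p^2+s)$, and the structure factor
at the antiferromagnetic point is $S_a(\omega)\propto\rho_a(\omega^2)$. The
labels $L$ and $T$ stand for $a=z$ and $a=x,y$. The gaps are $\Delta_a$, and
$\rho_0$ is the spectral density at zero field.

Two measures of the continuum must be kept apart. The first is the net
first-moment weight which the field transfers to it,
\be
w=\frac13\int\! ds\sum_a\left[\Big(1-\frac{\Delta_a^2}{s}\Big)\rho_a
-\Big(1-\frac1s\Big)\rho_0\right].
\label{wdef}
\ee
The factors in parentheses remove the poles. Apart from them, $w$ is the
quantity $(1-z_L)/3$ estimated as 8.5\% in Ref.~\cite{EMR}, $z_L$ being the
residue of the longitudinal pole. The second measure is the two-magnon
intensity, in units of the zero-field magnon peak,
\be
W_a=\int\frac{ds}{\sqrt s}\,\rho_a^{(2)}(s),\qquad W=\frac{W_L+2W_T}{3}.
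\ee
Experiments quote an intensity, and the difference matters. Ref.~\cite{EMR} has
$z_L=0.746$, $\Delta_T=0.545J$ and $\Delta_L=0.779J$. The poles then have
intensity $2/\Delta_T+z_L/\Delta_L$ and the continuum at most
$(1-z_L)/2\Delta_T$, which is only 4.8\% of the sum.

Our main result is the following:

\noindent
\textit{In the O(3) NL$\sigma$M, to order $j^2$,}
\begin{gather}
W_L\ge0.27j^2,\quad W_T\ge0.135j^2,\quad W\ge0.18j^2,\label{mainW}\\
w=0.45(1)\,j^2,\label{mainw}\\
\Delta_L^2=1+4.96j^2,\qquad \Delta_T^2=1+1.93j^2 .\label{maingap}
\end{gather}
The saddle point gives $W_T=0$ and $W=0.070j^2$.

The derivation uses the exact S matrix and form factors, the standard
analyticity of form factors, and the operator product expansion. The only
truncation is that of the form factor series for the gap shifts and for the
known susceptibilities; its accuracy is discussed below. The existence of the
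transverse continuum does not depend on it.

We first recall the zero-field data. States are normalized by
$\langle\theta|\theta'\rangle=4\pi\delta(\theta-\theta')$. Two magnons with
relative rapidity $\theta$ and total spin $I$ scatter with amplitude
$-e^{i\delta_I}$, where \cite{ZZ}
\be
\delta_0=-2\arctan\frac{\theta}{2\pi},\qquad
\delta_2=2\arctan\frac{\theta}{\pi}.
\label{phases}
\ee
The form factor of $\phi^a$ with three magnons $b,c,d$ is \cite{FF}
\begin{align}
F^a_{bcd}={}&\pi^3\psi(\theta_{12})\psi(\theta_{13})\psi(\theta_{23})
\big[\theta_{32}\,\delta_{ab}\delta_{cd}\nonumber\\
&+(\theta_{13}-2\pi i)\,\delta_{ac}\delta_{bd}
+\theta_{21}\,\delta_{ad}\delta_{bc}\big],\label{F3}\\
\psi(\theta)={}&\frac{\theta-i\pi}{\theta(2\pi i-\theta)}\tanh^2\frac\theta2 ,
\nonumber
\end{align}
with $\theta_{kl}=\theta_k-\theta_l$. The magnetization is \cite{Balog}
\be
\langle\phi^z\rangle=\gamma_2j+\tfrac12\gamma_4j^3+O(j^5),
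\label{mag}
\ee
with $\gamma_2=1.0017$ and $\gamma_4=-4.069(10)$. We denote by $P_I$ the
projector on two-magnon spin $I$ and put $P_I^a=(P_I)_{az,az}$. Thus
$(P_0^a,P_2^a)$ equals $(\frac13,\frac23)$ for $L$ and $(0,\frac12)$ for $T$.

We begin with the gaps, $\Delta_a^2=1+\frac12U_aj^2$, since they will constrain
the continuum. Following the method of Tak\'acs \cite{Tak}, we apply
second-order perturbation theory on a ring of length $\mathcal L$. The field
couples a magnon $a$ at rest to pairs with rapidities $\pm\beta$, through
$F^z_{abc}(i\pi,\beta,-\beta)$. The bracket in Eq.~(\ref{F3}) becomes
\[
-2\beta\,\delta_{za}\delta_{bc}
+(\beta-i\pi)(\delta_{zb}\delta_{ac}+\delta_{zc}\delta_{ab}),
\]
so only $I=0,2$ occur. Its squared modulus, summed over $b,c$, is
$4\pi^2+8\beta^2$ for $L$ and $2\pi^2+2\beta^2$ for $T$. The pairs are
quantized by
\[
Q_I(\beta_n)\equiv\mathcal L\sinh\beta_n+\delta_I(2\beta_n)=(2n+1)\pi ,
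\quad n\ge0.
\]
Put $C=\cosh\beta$. A squared matrix element on the ring is the infinite-volume
one divided by the densities of the two states \cite{PT}, here $2\mathcal L$
and $4\mathcal LCQ_I'$. The energy denominator is $2C-1$. The pairs therefore
contribute to $U_a$
\be
-\sum_{I,n}\frac{u_I(\beta_n)}{Q_I'(\beta_n)},\qquad
u_I=\frac{|F_I|^2}{2C(2C-1)},
\label{sum}
\ee
where $|F_I|^2$ is the squared norm of the spin-$I$ part of the form factor.

The even function $u_I$ behaves as $32P_I^a/\beta^2$ at small $\beta$. We
subtract from it $32P_I^aQ_I'(0)Q_I'/Q_I^2$, whose finite-part (f.p.) integral
vanishes. The remainder is smooth and its sum tends to an integral. The
subtracted term is summed with $\sum_n(2n+1)^{-2}=\pi^2/8$. Hence
Eq.~(\ref{sum}) becomes
\[
-\sum_I\Big\{\fp\frac{d\beta}{2\pi}\,u_I
+4P_I^a\big[\mathcal L+2\delta_I'(0)\big]\Big\}.
\]
The terms in $\mathcal L$ cancel. Removing the one-magnon part
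$-j^2\mathcal L/2$ of the ground-state energy adds $2\mathcal L$ to each $U_a$,
and the virtual transition to the vacuum adds a further $2\mathcal L$ to $U_L$.
By Eq.~(\ref{phases}), $\sum_IP_I^a\delta_I'(0)=1/\pi$ in both channels. We
obtain
\be
\begin{split}
\pi U_L&=-8-\fp d\beta\,Kr_L ,\\
\pi U_T&=-8-\tfrac12\,\fp d\beta\,Kr_T ,
\end{split}
\label{U}
\ee
where, with $y=\beta^2/\pi^2$,
\begin{gather*}
K=\frac{(C+1)^3}{C^3(C-1)(2C-1)},\qquad r_L=\frac{1+2y}{1+y}\,r_T,\\
r_T=\frac{\beta^2(C+1)^3(1+4y)}{16\,C^2(C-1)(1+y)^4}.
\end{gather*}
The partial fractions
\[
K=\frac{8}{C-1}-\frac{54}{2C-1}+\frac{19}{C}+\frac{6}{C^2}+\frac{1}{C^3}
\]
give $\mathrm{f.p.}\int K=39\pi/4-12\sqrt3\pi-2=-36.666$. The functions
$K(1-r_a)$ are even and analytic for $|\mathrm{Im}\,\beta|<\pi/3$, so the
midpoint rule converges exponentially. With step $1/2$ (Table~\ref{tab}) their
integrals are 2.497 for $L$ and 3.560 for $T$. Thus
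\be
U_L=9.919,\qquad U_T=3.856,
\ee
which is Eq.~(\ref{maingap}). The ratio of the two shifts is 2.57, against 3 in
the SMA \cite{MZ}.

\begin{table}[t]
\caption{Integrands of the two quadratures. The last column of the upper part
is the sum over the remaining midpoints.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$\beta$&0.25&0.75&1.25&1.75&2.25&2.75&rest\\
$K(1-r_L)$&3.243&1.288&0.339&0.087&0.024&0.008&0.004\\
$K(1-r_T)$&4.654&1.830&0.473&0.117&0.032&0.010&0.005\\
\hline
$4k/\sqrt5$&0&1&2&3&4&&\\
$\nu_0^2$&.4434&.3102&.1164&.0257&.0022&&\\
$\nu_2^2$&.4596&.3299&.1413&.0477&.0156&&
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{U}) omits intermediate states of four or more magnons. We have
not bounded them, but two comparisons indicate that they change $U_a$ by no
more than about 0.01. In the closely analogous series for $\gamma_4$, the
four-magnon term is $-0.004$ \cite{Balog}. In the Ising field theory, where
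$\delta_I=0$ and $r=1$, our calculation gives $U=36.666/\pi=11.671$. The
complete mass shift of Fonseca and Zamolodchikov \cite{FZ} corresponds to
$U=11.674$.

We now turn to the continuum. To first order in $j$, rotational covariance
gives
\be
\langle0|\phi^a|\theta_1b,\theta_2c\rangle
=j\sum_{I=0,2}A_I(s)\,(P_I)_{bc,az},
\ee
with $s=4\cosh^2(\theta/2)$ and $\theta=\theta_{12}$. There is no $I=1$ term,
because spatial reflection makes the amplitude symmetric in $b,c$. It follows
that
\begin{gather}
W_L=\tfrac13j^2(X_0+2X_2),\qquad W_T=\tfrac12j^2X_2,\label{WX}\\
X_I=\int_0^\infty\frac{d\theta}{4\pi}\,\frac{|A_I|^2}{\sqrt s}.\nonumber
\end{gather}
As usual, $A_I$ is real analytic and polynomially bounded in the plane cut along
$s\ge4$, apart from the magnon pole at $s=1$. The field destroys integrability,
but three further properties of $A_I$ are known exactly.

(i) The residue at $s=1$ is the on-shell three-magnon vertex. At first order
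this is $j$ times Eq.~(\ref{F3}) at zero total momentum, that is at
$\theta_{12}=\theta_{23}=2\pi i/3$. There
$\psi(2\pi i/3)=-\psi(4\pi i/3)=-9i/(8\pi)$, and all three coefficients in the
bracket equal $-2\pi i/3$. The three products of Kronecker symbols add up to
$5P_0+2P_2$. Attaching the propagator $1/(1-s)$, we find
$A_I\simeq R_I/(s-1)$ with
\be
\frac{R_0}{5}=\frac{R_2}{2}=\frac{243\pi}{256}.
\label{res}
\ee

(ii) By crossing, the amplitude at $s=0$ is the forward matrix element of
$\phi^a$. It equals $-\partial M^2_{bc}/\partial j_a$ \cite{DMS}, where for a
field $\mathbf j$ of any direction the mass matrix is
\[
M^2_{bc}=\delta_{bc}
+\tfrac12\left[U_T\,\mathbf j^2\delta_{bc}+(U_L-U_T)j_bj_c\right].
\]
The spin-2 part of this relation is $A_2(0)=-(U_L-U_T)$.

(iii) For $4<s<9$ only two-magnon states contribute to the discontinuity, and at
this order they scatter with the zero-field S matrix. By Watson's theorem,
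$A_Ie^{-i\delta_I/2}$ is purely imaginary there.

These facts can be turned into a bound by the Meiman--Okubo method, familiar
from meson form factors \cite{MO}. The variable $\kappa=\sqrt{4-s}$ maps the cut
plane onto $\mathrm{Re}\,\kappa>0$. The upper edge of the cut is $\kappa=-ik$,
with $k=2\sinh(\theta/2)$. Define
\[
h=\frac{A_I}{2+\kappa},\qquad
(h,h')=\mathrm{Re}\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,h\,\overline{h'} ,
\]
so that $X_I=(h,h)/2$. We may assume that this is finite. The functions
$e_1=1/(\sqrt3-\kappa)$ and $e_2=1/(2+\kappa)$ are orthogonal, with squared
norms $1/(2\sqrt3)$ and $1/4$. By (i), $h=\alpha_Ie_1+\tilde h$, where
\[
\alpha_I=\frac{2-\sqrt3}{2\sqrt3}\,R_I
\]
and $\tilde h$ is analytic in the half plane. Cauchy's formula gives
$(\tilde h,e_1)=0$ and $(\tilde h,e_2)=\tilde h(2)$. In particular
$X_I\ge\alpha_I^2/(4\sqrt3)$, so that, with no truncation,
\be
W_T\ge\frac{(2-\sqrt3)^2}{96\sqrt3}\left(\frac{243\pi}{128}\right)^2j^2>0 .
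\ee

To use (ii), let $e=\alpha_Ie_1+\eta_Ie_2$, with $\eta_0=0$ and
\[
\eta_2=4\tilde h(2)=\frac{2R_2}{\sqrt3}-(U_L-U_T).
\]
In both cases $e$ is an orthogonal projection of $h$, so
\[
(h,e)=(e,e)=E_I\equiv\frac{\alpha_I^2}{2\sqrt3}+\frac{\eta_I^2}{4}.
\]
To use (iii), put $\vartheta_1=\arctan(k/\sqrt3)$ and
$\vartheta_2=\arctan(k/2)$. For $|k|<\sqrt5$ the complex number $h$ is
perpendicular to the unit vector $\exp[i(\delta_I/2+\vartheta_2)]$. The
component of $e$ along this vector is
\[
\nu_I=\alpha_I\frac{\cos(\delta_I/2+\vartheta_1+\vartheta_2)}{\sqrt{3+k^2}}
+\eta_I\frac{\cos(\delta_I/2)}{\sqrt{4+k^2}}.
\]
Deleting this component on $|k|<\sqrt5$ leaves $(h,e)$ unchanged and shortens
$e$. The Schwarz inequality then yields
\be
X_I\ge\frac{E_I^2}{2(E_I-D_I)},\qquad
D_I=\frac1\pi\int_0^{\sqrt5}\!dk\,\nu_I^2 .
\label{bound}
\ee
Here $\alpha_0=1.1533$, $\alpha_2=0.4613$ and $\eta_2=0.823$, whence
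$E_0=0.384$ and $E_2=0.231$. Simpson's rule on the entries of Table~\ref{tab}
gives $D_0=0.120$ and $D_2=0.135$, and the trapezoidal rule gives the same three
digits. The right-hand side of Eq.~(\ref{bound}) is then 0.279 for $I=0$ and
0.277 for $I=2$. An error of 0.01 in $U_L-U_T$ changes the latter by less than
2\%. Inserting $X_0,X_2\ge0.27$ in Eq.~(\ref{WX}) gives Eq.~(\ref{mainW}).

Little is lost in these inequalities. The trial amplitudes
\begin{align*}
A_0&=\frac{32\pi^2}{27}\,\frac{\sinh^2(\theta/2)}{\theta(2\pi i-\theta)}\,
\frac{R_0}{s-1},\\
A_2&=\frac{\sqrt3}{\pi}(\theta-i\pi)\tanh\frac\theta2
\left[\frac{R_2}{s-1}+0.465\right]
\end{align*}
satisfy all the constraints we used, and have $X_0=0.32$ and $X_2=0.31$.

For comparison, we expand the saddle-point propagator of Refs.~\cite{EMR,EMPR}
to order $j^2$, with the same normalization of the zero-field pole. It
corresponds to
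\be
A_0=\frac{8\pi\sinh\theta}{(i\pi-\theta)(s-1)},\qquad A_2=0,
\label{saddle}
\ee
and gives $X_0=0.627$, or $W=0.070j^2$. The saddle point thus misses the spin-2
pairs, which supply five sixths of our bound on $W$.

The same argument gives a bound at any field. Consider the amplitude
$A(s)\delta_{bc}$ for $(-1)^iS^z_i$ to create two transverse magnons, and
measure $s$ in units of $\Delta_T^2$. In physical units the Hellmann--Feynman
theorem gives $A(0)=-v^{-1}d\Delta_T^2/dH_s$. Suppose that the longitudinal
magnon is the only pole; it lies at $\kappa_L=(4-\Delta_L^2/\Delta_T^2)^{1/2}$.
Multiplying $h$ by $(\kappa-\kappa_L)/(\kappa+\kappa_L)$ removes the pole and
preserves the norm. Projection on $e_2$ then gives
$X\ge\frac18A(0)^2(2-\kappa_L)^2/(2+\kappa_L)^2$. The pairs $xx$ and $yy$
together contribute $vX/\Delta_T$ to the static structure factor, and therefore
\be
\int_{2\Delta_T}^\infty\! d\omega\,S_L\ge\frac{\Delta_T}{2v}
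\left(\frac{d\Delta_T}{dH_s}\right)^2
\left(\frac{2-\kappa_L}{2+\kappa_L}\right)^2 .
\ee
Any further pole adds a factor of the same form as the last one. The right-hand
side contains only the gaps and the velocity.

To obtain $w$ we need the spectrum at high frequency. The argument applies
equally to Eq.~(\ref{ham}) and to the full array of coupled chains at finite
temperature. We use the operator product expansion of the NL$\sigma$M
\cite{BW}, in the way developed for thermal spectral functions \cite{CH}.

At a short distance $x$, put $\ell=\ln(1/|x|)$. The running coupling is
$g\simeq2\pi/\ell$, and $\phi$ is proportional to $\ell\,\nv$, where $\nv^2=1$
\cite{RG}. Since $\nv(x)\cdot\nv(0)=1-\frac12[\nv(x)-\nv(0)]^2$,
\be
\sum_a\phi^a(x)\phi^a(0)\propto
\ell^2\left[1-\tfrac14x^2(\partial\nv)^2+\dots\right].
\label{ope}
\ee
The identity is the only singlet operator of dimension below two, and its
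coefficient does not depend on the state. The other singlets that enter at
dimension two are the traceless stress tensor and the Zeeman or interchain
energy. Each comes with an extra factor $g$, because the action density is
$(\partial\nv)^2/2g$.

Let $\delta f$ be the free energy per unit length of a chain, measured from the
ground state of the isolated chain at zero field. Define
$\Theta=\Delta\,\partial\,\delta f/\partial\Delta$, at fixed temperature and
fixed dimensionful couplings to $\phi$. To leading order $\ln\Delta$ depends on
$g$ as $-2\pi/g$, so
$\delta\langle(\partial\nv)^2\rangle=-4\pi\Theta+O(g)$. To leading logarithmic
accuracy, the Fourier transforms of $\ell^2$ and $x^2\ell^2$ are
$4\pi\ln p/p^2$ and $-16\pi\ln p/p^4$. The averaged propagator is therefore the
unperturbed one times $1-4\pi\Theta/p^2$. Continuing to real frequency, we get
for the polarization average
\be
\frac{S(\omega)}{S_0(\omega)}=1+\frac{4\pi\Theta}{\omega^2}
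+O\!\left(\frac1{\omega^2\ln\omega}\right),
\label{tail}
\ee
where $S_0\propto\omega^{-2}$ is the tail of the isolated chain.

For coupled chains one must add the correlations between different chains. At
order $p^{-4}$ they involve nearest neighbors only, and above the N\'eel
temperature they are multiplied by the Fourier transform of $J'$. This vanishes
at the wave vector used in Ref.~\cite{Kenz}. Equation (\ref{tail}) thus holds
there with no assumption about ordered domains.

By Eq.~(\ref{tail}), $\sum_a(\rho_a-\rho_0)$ falls as $s^{-2}$. The much slower
tail $1/(s\ln^2s)$ implied by Eq.~(\ref{saddle}) therefore cancels in the
polarization average. Moreover, the field leaves the $1/p^2$ term of $\sum_aG_a$
unchanged, so $\int ds\sum_a(\rho_a-\rho_0)=0$. Equation (\ref{wdef}) then
reduces, at any field, to
\be
w=\gamma_2-\frac13\sum_a\Delta_a^2G_a(0).
\ee
Rotational invariance gives $G_T(0)=\langle\phi^z\rangle/j$, while
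$G_L(0)=d\langle\phi^z\rangle/dj$. With Eq.~(\ref{mag}),
\be
w=-\tfrac16\left[5\gamma_4+\gamma_2(U_L+2U_T)\right]j^2+O(j^4),
\ee
which is Eq.~(\ref{mainw}). The saddle-point value,
$(8\pi/9-4/\sqrt3)j^2=0.48j^2$, is close to it, although the two-magnon
intensities differ widely.

We finally apply these results to CsNiCl$_3$. For $S=1$ one has
$\Delta=0.4105J$, $v=2.48J$ and a staggered susceptibility
$\chi=\gamma_2Zv/\Delta^2=18.5/J$ \cite{Lou}, so $j^2=272(H_s/J)^2$. The
parameters of Ref.~\cite{EMR} imply instead $\chi=29.3/J$, which overestimates
the self-consistent field. With $\lambda=3J'\chi=1.11$, the condition
$H_s=3J'm_s$ and Eq.~(\ref{mag}) give
\be
j^2\simeq\frac{2\gamma_2}{|\gamma_4|}\left(1-\frac1\lambda\right)=0.049 .
\ee
The nonlinear magnetization curve of Ref.~\cite{MZ} gives 0.062, which indicates
the size of the higher orders. The scenario of Ref.~\cite{EMR} thus lies in the
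weak-field regime. It yields $w=2$--$3\%$ and a lower bound of about 1\% on $W$.

Equation (\ref{tail}) gives an estimate that avoids the mean field altogether.
At $T=0$, to second order in $J'$ and keeping the one-magnon part of the
propagator $G$, each of the three bonds per chain contributes
$-\frac32(J'\chi)^2\int d^2x\,G^2$ to $\delta f$. The integral is
$1/(4\pi\Delta^2)$, so $4\pi\Theta\simeq9(J'\chi)^2=1.2$. At 5\,meV this raises
the already small single-chain continuum by about 4\% of itself. The figure is
only indicative, since logarithmic and lattice corrections are not small at
that energy.

In conclusion, at $N=3$ a staggered field produces a two-magnon continuum in
every polarization, and at weak field its intensity is more than 2.5 times the
saddle-point prediction. The intensity is bounded from below only, whereas the
transferred weight and the gap shifts are determined. For the accepted couplings
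of CsNiCl$_3$ the transferred weight is about one third of the earlier estimate,
and the high-frequency tail stays close to that of an isolated chain. The
agreement with experiment reported in Ref.~\cite{EMR} therefore does not survive
within the NL$\sigma$M, and the measured 9(2)\% remains unexplained.

\end{document}
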